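\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sS}{{\mathcal S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Irregular prime divisors of Bernoulli--Carlitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $n$ for which the Bernoulli--Carlitz number $BC_n$ over $\F_q[t]$ is divisible, to an order prime to the characteristic $p$, by a prime $P$ in Kummer's range $n<|P|-1$. Among the multiples of $q-1$ up to $x$ that are prime to $p$, only $O((\log x)^q)$ fail. Along the others, the largest norm of a prime divisor of the numerator grows faster than any constant multiple of $n$. We apply this to Taelman's class modules of cyclotomic function fields.
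\end{abstract}

\maketitle

\section{Introduction and statement of results}
\noindent Throughout, $q$ is a power of a prime $p$, $A=\F_q[t]$ and $K_\infty=\F_q((t^{-1}))$. A prime of $A$ is a monic irreducible polynomial $P$, and its norm is $|P|=q^{\deg P}$. Put $L_0=D_0=1$ and
$$[k]=t^{q^k}-t,\qquad L_k=[k]L_{k-1},\qquad D_k=[k]D_{k-1}^q\qquad(k\geq1).$$
The Carlitz exponential and its inverse are
$$\exp_Cz=\sum_{i\geq0}\frac{z^{q^i}}{D_i},\qquad \log_Cz=\sum_{i\geq0}\frac{(-1)^iz^{q^i}}{L_i}.$$

\begin{defn}
(1) Write $z/\exp_Cz=\sum_{n\geq0}b_nz^n$. If $n=\sum n_iq^i$ in base $q$, the $n$-th Bernoulli--Carlitz number is $BC_n=b_n\prod_iD_i^{n_i}\in\F_q(t)$.

(2) Let $n$ be a positive multiple of $q-1$. A prime $P$ is \emph{$n$-irregular} if $n<|P|-1$ and $P$ divides the numerator of $BC_n$.
\end{defn}

Since $b_n=0$ unless $q-1$ divides $n$, the letter $n$ will always denote a positive multiple of $q-1$. Only the $D_i$ with $q^i\leq n+1$ enter into $b_n$ and $BC_n$. Therefore
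\begin{equation}\label{integral}
\ord_PBC_n=\ord_Pb_n\geq0\qquad\text{if }n<|P|-1.
\end{equation}
By Taelman's analogue of the Herbrand--Ribet theorem \cite{T}, the $n$-irregular primes are those for which the $(1-n)$-th eigenspace of a cyclotomic class module is nonzero. We ask for which $n$ such a prime exists. The answer is given by digits.

\begin{defn}\label{nondeg}
Define $e=e(n)$ by $q^{e-1}\leq n<q^e$, and put $g=g(n)=q^e-1-n$. We call $n$ \emph{nondegenerate} if $p\nmid n$ and $g$ is a sum of two positive multiples of $q-1$ with no carry in base $p$. Otherwise $n$ is \emph{degenerate}.
\end{defn}

\begin{thm}\label{main1}
Let $n$ be a positive multiple of $q-1$.

(1) There is an $n$-irregular prime $P$ with $p\nmid\ord_PBC_n$ if and only if $n$ is nondegenerate.

(2) Suppose $q=p$ and $p\nmid n$. There is an $n$-irregular prime if and only if the sum of the base $p$ digits of $g$ exceeds $p-1$.

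(3) The number of degenerate $n\leq x$ with $p\nmid n$ is $O_q((\log x)^q)$.
\end{thm}

For example, if $q=2$, the odd $n$ without an $n$-irregular prime are exactly those with at most one zero in their binary expansion.

Let $\sP(n)$ be the largest norm of a prime dividing the numerator of $BC_n$, with $\sP(n)=1$ if there is no such prime.

\begin{thm}\label{main2}
(1) As $n\to\infty$ through all nondegenerate integers, $\sP(n)/n\to\infty$.

(2) For every $B>0$, the $n$ with $\sP(n)>Bn$ have density one among the positive multiples of $q-1$.
\end{thm}

\begin{rem}
For the classical Bernoulli numbers it is, to our knowledge, open whether the numerator of $B_n$ has a prime factor larger than $n+1$ for all large even $n$. B\'erczes and Luca \cite{BL} found a prime factor of the numerator of $B_{2m}$ larger than $\frac14\log m$ for almost all $m$.

The question for $BC_n$ is raised by Luo and Hu \cite{LH}, whose work is the closest to ours. Building on \cite{AP} and \cite{ANT}, they treat the indices $q^j(m+1)-1$, with $m$ fixed and $j$ large in terms of $m$ \cite[Theorem 1.4]{LH}. Under a digit condition on $m$ they find simple prime divisors of degree greater than $cj^2$. On those sequences this is a far stronger bound than Theorem \ref{main2}. The point of our theorems is that they cover every nondegenerate index. Product formulas for special indices, as in Lemma \ref{degenerate}(3), go back to Carlitz; see \cite{Th1} and \cite{AP}.

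We use a logarithmic derivative in the manner of the Mason--Stothers theorem \cite{M}. Sums over primes similar to (\ref{euler}) below were studied by Thakur \cite{Th2} and Speyer \cite{S}.
\end{rem}

\begin{rem}
Some restriction on multiples of $p$ is needed: since $b_{pn}=b_n^p$, there is no $p^an$-irregular prime once $a$ is large in terms of $n$. When $p\mid n$, or when $q\neq p$, a degenerate $n$ may still have $n$-irregular primes occurring to an order divisible by $p$. We do not classify these.
\end{rem}

Section 2 attaches to $n$ a rational function $\phi_n$ whose poles detect irregular primes, and expands it at infinity. Sections 3 and 4 show that this expansion is incompatible with a denominator made of small primes. Section 5 deduces the two theorems, and section 6 restates them for class modules.

\section{The logarithmic derivative of a Bernoulli--Carlitz number}
Let $v=-\deg$ be the valuation of $K_\infty$. The symbol $O(t^{-s})$ stands for an element of valuation at least $s$, and $f'$ is the derivative with respect to $t$. Note that
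$$[k]'=-1,\qquad\deg L_k=\frac{q^{k+1}-q}{q-1},$$
and that every prime of degree at most $k$ divides $L_k$. For $f\in K_\infty$ put
$$\Tr f=\sum_{c\in\F_q}f(t+c).$$
Then $\Tr A\subset A$, $\Tr([k]f)=[k]\Tr f$ and $v(\Tr f)\geq v(f)+1$.

We need Carlitz's evaluation of zeta values (\cite{C}; see also \cite[Chapters 3 and 9]{G}). For $n$ a positive multiple of $q-1$,
\begin{equation}\label{carlitz}
\zeta(n):=\sum_{a\text{ monic}}a^{-n}=\prod_P(1-P^{-n})^{-1}=b_n\widetilde\pi^{\,n},
\end{equation}
where
$$\widetilde\pi^{\,q-1}=-t^q\prod_{k\geq1}(1-t^{1-q^k})^{1-q}.$$
In particular $b_n\neq0$ and $b_{pn}=b_n^p$.

\begin{defn}
For $p\nmid n$, put
$$\phi_n=-\frac{b_n'}{nb_n}-\sum_{k=1}^{e-1}\frac1{[k]}\in\F_q(t).$$
\end{defn}

\begin{lem}\label{phi}
Suppose $p\nmid n$.

(1) We have $\phi_n=\sum_{\alpha\in\overline\F_q}c(\alpha)/(t-\alpha)$, a finite sum with all $c(\alpha)\in\F_p$. A prime $P$ of degree at least $e$ is a pole of $\phi_n$ if and only if $p\nmid\ord_Pb_n$.

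(2) In $K_\infty$,
\begin{equation}\label{euler}
\phi_n=\sum_P\sum_{i\geq1}\frac{P'}{P^{in+1}}+\sum_{k\geq e}\frac1{[k]}.
\end{equation}

(3) If $n$ is nondegenerate, then $n+1<v(\phi_n)<q^e$ and
\begin{equation}\label{first}
\phi_n=\Tr t^{-n-1}+\frac1{[e]}+O(t^{-2n-3}).
\end{equation}
\end{lem}
\begin{proof}
Since $1/[k]=-[k]'/[k]$, the function $\phi_n$ is an $\F_p$-linear combination of the logarithmic derivatives of $b_n$ and $L_{e-1}$. This gives (1).

As $1-t^{1-q^k}=[k]/t^{q^k}$, the logarithmic derivative of $\widetilde\pi^{\,n}$ is $n\sum_{k\geq1}1/[k]$. So (\ref{carlitz}) gives
\begin{equation}\label{zeta}
\phi_n=-\frac{\zeta(n)'}{n\zeta(n)}+\sum_{k\geq e}\frac1{[k]},
\end{equation}
and (2) follows from the Euler product.

For (3), the binomial theorem gives
$$\Tr t^{-n-1}=-\sum_{m>0,\ (q-1)\mid m}(-1)^m\binom{n+m}{m}t^{-n-1-m}.$$
By Lucas's theorem its valuation is $M+1$, where $M=n+m$ and $m$ is the least positive multiple of $q-1$ that can be added to $n$ without carry. The sum $n+g=q^e-1$ has no carry. Hence either summand of $g$ in Definition \ref{nondeg} can be added to $n$ without carry, and $m<g$. Thus $n+1<M+1<q^e$.

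Now $-\zeta(n)'/n=\sum_aa'a^{-n-1}$, and the $a$ of degree one contribute $\Tr t^{-n-1}$. For a monic $a_0$ of degree $d\geq2$, the formula above with $a_0$ in place of $t$ gives
$$v\Big(a_0'\sum_{c\in\F_q}(a_0+c)^{-n-1}\Big)\geq d(M+1)-(d-1)\geq 2M+1\geq M+n+2.$$
Since $\zeta(n)=1+O(t^{-n-1})$, we obtain
$$-\frac{\zeta(n)'}{n\zeta(n)}=\Tr t^{-n-1}+O(t^{-M-n-2}).$$
By (\ref{zeta}), $v(\phi_n)=M+1$. Both $M+n+2$ and $q^{e+1}$ are at least $2n+3$, which proves (\ref{first}).
\end{proof}

\begin{lem}\label{degenerate}
Suppose $n$ is degenerate and $p\nmid n$.

(1) If $g=0$, then $b_n=\pm1/L_e$.

(2) If $g>0$, then $p\mid\ord_Pb_n$ for every prime $P$ of degree at least $e$.

(3) If $g>0$ and $q=p$, then $1/b_n\in A$.
\end{lem}
\begin{proof}
The number $b_n$ is the residue of $z^{-n}dz/\exp_Cz$. Substitute $z=\log_Cu$, so that $dz=du$. Then $b_n$ is the coefficient of $u^n$ in $(\log_Cu/u)^{-n}$. Since $(\log_Cu/u)^{q^e}\equiv1\pmod{u^{q^e}}$, it is also the coefficient of $u^{q^e}$ in $(\log_Cu)^{g+1}$. This proves (1).

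Let $g>0$. Write $g=\sum_jp^{a_j}$, with each power of $p$ repeated fewer than $p$ times. Every exponent occurring in $(\log_Cu)^g$ has the form $\sum_jp^{a_j}q^{i_j}$. Suppose one of them equals $q^e-q^i$ with $i\leq e-2$. Repeatedly merging $p$ equal terms turns this sum into the base $p$ expansion of $q^e-q^i$. So a proper nonempty subsum equals $(q-1)q^{e-1}$. The corresponding subsum of $\sum_jp^{a_j}$ is divisible by $q-1$, and $n$ is nondegenerate, contrary to hypothesis.

Let $\gamma$ be the coefficient of $u^{q^e-q^{e-1}}$ in $(\log_Cu)^g$, and let $\ell=(-1)^{e-1}/L_{e-1}$. Both $\log_Cu$ and its $t$-derivative involve only the powers $u^{q^i}$. So the previous paragraph gives
$$b_n=\ell\gamma,\qquad b_n'=(g+1)\ell'\gamma.$$
Hence $b_n'/b_n=(g+1)\ell'/\ell$ has no pole of degree at least $e$, which is (2).

If $q=p$, the sum $\sum_jp^{a_j}$ has exactly $p-1$ terms. Then $\sum_jp^{a_j+i_j}=(p-1)p^{e-1}$ forces $i_j=e-1-a_j$ for all $j$. Thus $1/\gamma=\pm\prod_jL_{e-1-a_j}^{p^{a_j}}$, which gives (3).
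\end{proof}

\section{Poles of degree at least $e$}
This section is devoted to the following statement.

\begin{prop}\label{pole}
If $n$ is nondegenerate, then $\phi_n$ has a pole at a prime of degree at least $e$.
\end{prop}

If it fails, then $L_{e-1}\phi_n$ is a nonzero polynomial, because the poles of $\phi_n$ are simple. In each case we will find a polynomial multiple of $L_{e-1}\phi_n$ that is congruent modulo $A$ to a nonzero element of positive valuation, which is absurd.

\subsection{The case $q\geq3$}
\begin{lem}\label{approx}
Let $q\geq3$, $k\geq0$ and $s\geq1$. There is no nonzero $\psi\in\F_q(t)$, regular at $t=0$, such that
$$L_k\psi\in A\qquad\text{and}\qquad\psi=\Tr t^{-s}+O(t^{-q^{k+1}-s}).$$
\end{lem}
\begin{proof}
We use induction on $k$. Such a $\psi$ has positive valuation, which settles $k=0$. Let $k\geq1$. If $s>q^k$, put $s_1=s-q^k$. Then
$$[k]\psi=\Tr t^{-s_1}-\Tr t^{1-s}+O(t^{-s})=\Tr t^{-s_1}+O(t^{-q^k-s_1}),$$
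which contradicts the lemma for $k-1$.

So let $s\leq q^k$. The function $L_k[1]^{s-1}(\psi-\Tr t^{-s})$ is a polynomial. It is nonzero, because $\Tr t^{-s}$ has a pole at $0$. Hence $\deg L_k+q(s-1)\geq q^{k+1}+s$. As $q(q-2)\geq q-1$, this gives
$$(q-1)s>\frac{q-2}{q-1}\,q^{k+1}\geq q^k,\qquad\text{so}\qquad s>\deg L_{k-1}+1.$$
Put $E=t^{(q-1)q^k}-1=\prod_{c\in\F_q^\times}(t+c)^{q^k}$. Since $s\leq q^k$, we have, modulo $A$,
$$E\psi\equiv-t^{-s}+O(t^{-q^k-s}),\qquad [k]E\psi\equiv t^{1-s}+O(t^{-s}).$$
Thus the polynomial $L_kE\psi$ is congruent to $L_{k-1}(t^{1-s}+O(t^{-s}))$. This element is nonzero and has positive valuation, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pole} for $q\geq3$]
We have $e\geq2$, since $e=1$ forces $g=0$. Put $Q=q^{e-1}$ and suppose $L_{e-1}\phi_n\in A$. By Lemma \ref{phi}(3), $n<\deg L_{e-1}<\frac32Q$. So $s=n+1-Q$ satisfies $1\leq s\leq Q$. The function $\psi=[e-1]\phi_n$ is nonzero and regular at $0$, and $L_{e-2}\psi\in A$. By (\ref{first}),
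$$\psi=\Tr t^{-s}-\Tr t^{-n}+\frac{[e-1]}{[e]}+O(t^{-Q-2s-1}).$$
Here $v(\Tr t^{-n})\geq n+1=Q+s$ and $v([e-1]/[e])=(q-1)Q\geq Q+s$. This contradicts Lemma \ref{approx} with $k=e-2$.
\end{proof}

\subsection{The case $q=2$}
Here $\deg L_{e-1}=2^e-2$, so a comparison of degrees excludes no $n$. The term $1/[e]$ in (\ref{first}) now plays a role.

\begin{proof}[Proof of Proposition \ref{pole} for $q=2$]
Put $r=e-1$ and $s=n+1-2^r$, so that $g=2^r-s$. Both $s$ and $g$ are even and positive, and $g$ is not a power of $2$. Hence $r\geq3$ and $2\leq s\leq2^r-6$. Suppose $L_r\phi_n\in A$.

Assume first that $s<r$. We have
$$L_rt^{-n-1}=L_{r-1}t^{-s}+L_{r-1}t^{1-2^r-s}.$$
The first term is a polynomial, and the second has valuation $s+1\geq3$. Also $v(L_r/[e])=2$, and $L_r$ times the error in (\ref{first}) is $O(t^{-2s-3})$. So $L_r\phi_n$ is congruent modulo $A$ to an element of valuation $2$, a contradiction.

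Assume now that $s\geq r$, so $s\geq4$. As $k$ runs from $1$ to $r$, the number $2^k+r-k-1$ increases from $r$ to $2^r-1$. Hence there is a $k$ with $1\leq k\leq r-1$ such that
\begin{equation}\label{range}
2^k+a\leq s\leq w+a-2,\qquad\text{where }a=r-k-1,\quad w=2^{k+1}.
\end{equation}
Put $E=[k]^2\prod_{i=k+1}^{r-1}[i]$ and $H=E\,[r]$. Then $L_{k-1}H=[k]L_r$, so $L_{k-1}H\phi_n\in A$. Multiplying out the products gives
\begin{gather*}
E\in t^{a+2}+t^{w+a}A,\qquad E=t^{2^r}\big(1+O(t^{2-w})\big),\\
H/[e]=1+[1]t^{-w}+O(t^{3-2w}).
\end{gather*}
Since $Ht^{-n-1}=Et^{-s}+Et^{1-2^r-s}$ and $\deg H=2^e$, formula (\ref{first}) yields
$$H\phi_n\equiv X+O(t^{-\mu})\pmod A,$$
where
$$X=\Tr(t^{a+2-s}+t^{1-s})+[1]t^{-w},\qquad\mu=\min(w+s-3,\,2w-3,\,2s+1)>w.$$
By (\ref{range}), $v(X)\geq2^k-1>\deg L_{k-1}$. So we have a contradiction as soon as we show that $v(X)<\mu$.

If $s=a+2$, then $k=1$, $w=4$ and $v(X)=2$. Otherwise $s>a+2$. Put $m_1=w+a+2-s$ and $m_2=w+1-s$. Then $m_2$ is odd, $m_2<m_1<w$ and $m_1\geq4$. Using $t^w=(t+1)^w+1$, we find
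$$t^wX=\Psi+(t+1)^{m_1-w}+(t+1)^{m_2-w},\qquad\Psi=\Tr(t^{m_1}+t^{m_2})+t^2+t.$$
If the polynomial part of $\Psi$ is nonzero, then $v(X)\leq w<\mu$. This is so when $m_2<0$, for then its constant term is $1$.

It remains to consider $m_2>0$ and $\Psi=0$. For $m\geq1$, $\Tr t^m$ is the sum of the $t^i$ for which the binary digits of $i$ form a proper subset of those of $m$. It equals $1$ if $m$ is a power of $2$. Otherwise the powers of $2$ among its exponents are exactly those in the binary expansion of $m$. There are three cases.

(i) $m_2=1$. Then $\Tr t^{m_1}=t^2+t+1$. So $m_1=3$, which is impossible.

(ii) Neither $m_1$ nor $m_2$ is a power of $2$. Then their expansions differ exactly in the two lowest places. As $m_2$ is odd and smaller than $m_1$, we get $m_1=m_2+1$. So $a=0$ and $m_2=g+1$. But then $\Psi=(t^2+t)(\Tr t^g+1)$, which is nonzero because $g$ is not a power of $2$.

(iii) $m_1$ is a power of $2$. Then $\Tr t^{m_2}=t^2+t+1$, so $m_2=3$, $s=w-2$ and $m_1=a+4$. If $a=0$ then $g=2$, which is excluded. Hence $m_1\geq8$, and
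$$v(X)=2w-m_1<2w-5=\mu.\qedhere$$
\end{proof}

\section{Poles of large degree}
\begin{prop}\label{large}
Let $C\geq0$ be an integer. For all sufficiently large nondegenerate $n$, the function $\phi_n$ has a pole at a prime of degree greater than $e+C$.
\end{prop}

The proof depends on the middle digits of $n$. If they contain a long run of $0$'s or of $(q-1)$'s, we use the fact that the residues of $\phi_n$ lie in $\F_p$. If not, we isolate the contribution of a single prime to (\ref{euler}).

\subsection{Isolating one Euler factor}
The next lemma is proved like Artin's theorem on the independence of characters.

\begin{lem}\label{indep}
Let $y\in\Z_p\setminus\Z$ and $b\geq0$. Let $\sS$ be a finite set of monic polynomials in $\F_q[Y]$. Let $P_0\in\sS$ be a prime that divides every other member of $\sS$ to order $0$ or $2$. Then there are integers $\sigma\geq1$ and $m\geq0$, with $m\equiv y\pmod{q^\sigma}$, for which the following holds with $Z=Y^{q^\sigma}$.

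For each $0\leq l\leq b$ there is an $\F_q((Z^{-1}))$-linear map
$$\lambda_l:\F_q((Y^{-1}))\to\F_q((Z^{-1}))$$
that sends $\F_q[Y]$ into $\F_q[Z]$, does not kill $Y^lP_0^m$, and kills $Y^ia^m$ for all other pairs $(i,a)$ with $0\leq i\leq b$ and $a\in\sS$.
\end{lem}
\begin{proof}
Let $F=\overline\F_q$. Choose $\alpha\in F$ at which no member of $\sS$ vanishes. Put $x=Y-\alpha$ and $u_a=(a/a(\alpha))^y\in1+xF[[x]]$. For every $\sigma$ and every integer $m\equiv y\pmod{q^\sigma}$,
\begin{equation}\label{const}
u_a/a^m\in F((x^{q^\sigma}))^\times.
\end{equation}
The Hasse derivative $\partial_i$ is $F((x^{q^\sigma}))$-linear for $i<q^\sigma$. So $\partial_i(\rho u_a)/(\rho u_a)\in F(Y)$ for all $i$ and all $\rho\in F(Y)^\times$.

We claim that $u_{P_0}$ is not in the $F(Y)$-span of the other $u_a$. Otherwise take a shortest expression $u_{P_0}=\sum\rho_au_a$. Its terms are linearly independent over $F(Y)$. Applying $\partial_i$ and comparing coefficients gives
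$$\partial_i(\rho_au_a)/(\rho_au_a)=\partial_iu_{P_0}/u_{P_0}$$
for each term and every $i$. Then all Hasse derivatives of positive order kill $\rho_au_a/u_{P_0}$, so this quotient is constant. Thus $\rho=u_{P_0}/u_a$ is rational for some $a\neq P_0$. By (\ref{const}),
$$(P_0/a)^m/\rho\in F(Y)\cap F((x^{q^\sigma}))=F(Y^{q^\sigma}).$$
At a root of $P_0$ the function $P_0/a$ has order $\pm1$. So $\pm y$ is congruent to the order of $\rho$ there, modulo every $q^\sigma$. Hence $y\in\Z$, and the claim is proved.

Let $E_1$ be the $F$-span of the $Y^iu_{P_0}$ with $0\leq i\leq b$, and $E_2$ that of the $Y^iu_a$ with $0\leq i\leq b$ and $a\neq P_0$. By the claim, $E_1\cap E_2=0$. The space $E_1\oplus E_2$ has a basis with distinct $x$-adic orders. Choose $q^\sigma$ larger than all of them. This basis remains linearly independent over $F((x^{q^\sigma}))$, a field containing $\F_q(Z)$.

Fix $m\geq0$ congruent to $y$ modulo $q^\sigma$. By (\ref{const}), the $Y^iP_0^m$ are linearly independent over $\F_q(Z)$ modulo the span of the remaining $Y^ia^m$. So there are $\F_q(Z)$-linear forms on $\F_q(Y)$ with the required vanishing and nonvanishing. Clear their denominators and extend scalars to $\F_q((Z^{-1}))$.
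\end{proof}

\subsection{Reduction to two cases}
Suppose Proposition \ref{large} is false. Then there is an infinite sequence of nondegenerate $n$ with
$$L_D\phi_n\in A,\qquad D=e+C,$$
all poles of $\phi_n$ having degree at most $D$. For the rest of this section $n$ tends to infinity along this sequence, and all assertions are made for large $n$. Put $j=4q^{C+1}$, so that $jn\geq4q^D$.

We have $1/[k]=\sum_{l\geq0}t^{l-(l+1)q^k}$, and $q^k-1\geq n$ for $k\geq e$. So (\ref{euler}) gives, for every $J\geq1$,
\begin{equation}\label{trunc}
\phi_n=\sum_{i\deg P\leq J}\frac{P'}{P^{in+1}}+\sum_{l=0}^Jt^l\xi_l+O(t^{-(J+1)n}),\qquad\xi_l\in\F_q[[t^{-q^e}]].
\end{equation}
Let $h_0=\lfloor2e/3\rfloor$. After passing to a subsequence, $\lfloor n/q^{h_0}\rfloor$ converges in $\Z_p$ to some $\nu$. We derive a contradiction both when $\nu\in\Z$ and when $\nu\notin\Z$.

\subsection{The case $\nu\in\Z$}
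Choose integers $u\to\infty$ with $u\leq e/10$ and $\lfloor n/q^{h_0}\rfloor\equiv\nu\pmod{q^u}$. Put $h=h_0+u$, $w=q^h$ and $Y=t^w$. Then $h<e$, $2h-D\to\infty$, and
$$n=n_1w+n_0\qquad\text{with }n_1\geq1,\quad|n_0|\leq(|\nu|+1)q^{h_0}=o(w).$$
Let $\phi^*$ be the right side of (\ref{trunc}) for $J=j$, without its error term. Since
$$\frac{P'}{P^{in+1}}=\frac{P'}{P^{in_0+1}}\cdot P(Y)^{-in_1},$$
$\phi^*$ is a finite sum of products $f(t)\xi(Y)$ with $\xi\in\F_q[[Y^{-1}]]$. For $\Delta=L_j^{j|n_0|+1}$, each $\Delta f$ is a polynomial of degree $o(w)$, and so is $\Delta$. Put
\begin{align*}
G&=\Delta\,L_{h-3}\,[h-2]^{q^2}[h-1]^q\prod_{k=h}^D[k]\\
&=\Delta\,L_{h-3}\,(Y-t^{q^2})(Y-t^q)\prod_{k=h}^D(Y^{q^{k-h}}-t).
\end{align*}
The second line is a polynomial in two variables $t$ and $Y$, whose degrees satisfy
\begin{equation}\label{bideg}
\deg_t\leq q^{-2}w+o(w),\qquad\deg_Y=O(q^{D-h}).
\end{equation}
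As an element of $A$, $G$ is a multiple of $L_D$ of degree at most $3q^D$. So $G\phi_n$ is a polynomial, and it equals the polynomial part of $G\phi^*$. Now $G\phi^*=\sum_iU_i(t)Y^i$, with polynomials $U_i$ of degree at most $q^{-2}w+o(w)<w$. The terms with $i<0$ therefore have positive valuation. Hence
$$G\phi_n=U(t,t^w),\qquad U(t,Y)=\sum_{i\geq0}U_i(t)Y^i,$$
and $U$ also satisfies (\ref{bideg}).

Fix $k$ with $h\leq k\leq D$, and let $W(t,Y)=G/(Y^{q^{k-h}}-t)$. With $c(\alpha)\in\F_p$ as in Lemma \ref{phi}(1),
$$U(\alpha,\alpha^w)=-c(\alpha)W(\alpha,\alpha^w)\qquad(\alpha\in\F_{q^k}).$$
If $\beta=\alpha^w$, then $\alpha=\beta^{q^{k-h}}$. So the polynomial
$$\prod_{c\in\F_p}\Big(U(X^{q^{k-h}},X)+c\,W(X^{q^{k-h}},X)\Big)$$
vanishes on $\F_{q^k}$. By (\ref{bideg}) and $2h-D\to\infty$, its degree is at most $p(q^{-2}+o(1))q^k<q^k$. So one of its factors is zero, say the one with $c=c_k$. Since $j<k$ and $D<2k$, we have $W(\alpha,\alpha^w)\neq0$ when $\alpha$ has degree $k$. Hence $c(\alpha)=c_k$ for all $\alpha$ of degree $k$.

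It follows that $\phi_n+\sum_{k=h}^Dc_k/[k]$ has only simple poles, all of degree less than $h$. Its valuation is at least $q^h>\deg L_{h-1}$, so it is zero. Then $v(\phi_n)$ is a power of $q$. This contradicts $q^{e-1}<v(\phi_n)<q^e$ in Lemma \ref{phi}(3).

\subsection{The case $\nu\notin\Z$}
Put $h=h_0$, $w=q^h$, $Y=t^w$ and $n_1=\lfloor n/w\rfloor+1$. Write $n=n_1w-n_0$, so that $1\leq n_0\leq w$. For a prime power $a=P^i$,
$$\frac{P'}{P^{in+1}}=f_a(t)\,a(Y)^{-n_1},\qquad f_a=P'P^{in_0-1}\in A\setminus\{0\},\quad\deg f_a<w\deg a.$$
Let $\sS$ consist of $1$ and the prime powers of degree at most $2j$. Fix a prime $P_0$ of degree $j$. Apply Lemma \ref{indep} with $y=-\nu-1$ and $b=2j+3$. The resulting $\sigma$, $m$ and $\lambda_l$ do not depend on $n$. In particular, the $\lambda_l$ raise degrees in $Y$ by a bounded amount. For large $n$ the number $N=(n_1+m)/q^\sigma$ is an integer, and
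$$a(Y)^{-n_1}=a(Y)^ma(Z)^{-N},\qquad Z=Y^{q^\sigma}.$$

Put
$$H=\prod_{k=h}^{h+\sigma-1}[k]^{q^{h+\sigma-k}}\prod_{k=h+\sigma}^D[k]=\prod_{i=1}^{\sigma}(Z-t^{q^i})\prod_{i=0}^{D-h-\sigma}(Z^{q^i}-t).$$
Thus $H=\sum_iH_i(t)Z^i$ is monic in $Z$, and $\deg H_i\leq w$ for all $i$. Choose $0\leq u<w$ so that $\deg(t^uL_{h-1}f_{P_0})\equiv-1\pmod w$, and let $G=t^uL_{h-1}H$. This is a multiple of $L_D$ of degree at most $3q^D\leq\frac34jn$.

Consider the $\F_q((Y^{-1}))$-linear map
$$\Lambda:K_\infty\to\F_q((Y^{-1})),\qquad\sum_ic_it^i\mapsto\sum_ic_{iw+w-1}Y^i.$$
It sends $A$ into $\F_q[Y]$, and $\deg_Y\Lambda f\leq(\deg f)/w$. Multiply (\ref{trunc}) for $J=2j$ by $G$ and apply $\Lambda$. This gives
\begin{equation}\label{lambda}
\sum_{a\in\sS}\sum_{l=0}^bV_{a,l}(Z)\,Y^la(Y)^{-n_1}+R=\Lambda(G\phi_n)\in\F_q[Y],
\end{equation}
where $\deg_YR\leq-\frac54jn/w\leq-\frac54j(n_1-1)$. The terms $t^l\xi_l$ of (\ref{trunc}) produce the $V_{1,l}\in\F_q((Z^{-1}))$. For $a\neq1$, the coefficient of $Z^i$ in $V_{a,l}$ is the coefficient of $Y^l$ in $\Lambda(t^uL_{h-1}H_if_a)$, a polynomial of degree at most $b$.

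By the choice of $u$, $\Lambda(t^uL_{h-1}f_{P_0})\neq0$. As $H$ is monic in $Z$, some $V_{P_0,l}$ is a nonzero polynomial. Its degree in $Y$ is at most $\frac34jn_1$. Applying $\lambda_l$ to (\ref{lambda}), we get
$$V_{P_0,l}(Z)\,\lambda_l(Y^lP_0^m)\,P_0(Z)^{-N}+\lambda_l(R)\in\F_q[Z].$$
The first term is nonzero, and its degree in $Y$ lies between $-jn_1-O(1)$ and $-\frac14jn_1+O(1)$. The second has degree at most $-\frac54jn_1+O(1)$. Since $n_1\to\infty$ in $\mathbb R$, the sum is nonzero and has negative degree. This contradiction finishes the proof of Proposition \ref{large}.\qed

\section{Proofs of Theorem \ref{main1} and Theorem \ref{main2}}
\begin{proof}[Proof of Theorem \ref{main1}]
(1) Let $n$ be nondegenerate. By Proposition \ref{pole} and Lemma \ref{phi}(1), there is a prime $P$ of degree at least $e$ with $p\nmid\ord_Pb_n$. As $g>0$, we have $n<|P|-1$. By (\ref{integral}), $\ord_PBC_n$ is nonnegative and prime to $p$. So $P$ is $n$-irregular.

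Let $n$ be degenerate and let $P$ be $n$-irregular. Then $\deg P\geq e$, and $\ord_PBC_n=\ord_Pb_n>0$. If $p\mid n$, then $b_n$ is a $p$-th power. If $p\nmid n$, Lemma \ref{degenerate}(1) shows that $g>0$, and Lemma \ref{degenerate}(2) applies. In both cases $p\mid\ord_PBC_n$.

(2) For $q=p$, an integer is a multiple of $p-1$ exactly when its digit sum is. So an $n$ prime to $p$ is nondegenerate exactly when the digit sum of $g$ exceeds $p-1$. In that case (1) applies. Otherwise $1/b_n\in A$ by Lemma \ref{degenerate}, and no prime is $n$-irregular.

(3) Among any $q-1$ integers, some nonempty subfamily has sum divisible by $q-1$. So if $p\nmid n$ and the base $p$ digit sum of $g$ is at least $q$, then $n$ is nondegenerate. For each $e$ this leaves $O_q(e^{q-1})$ values of $g$. Now sum over $e\leq1+\log_qx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(1) Fix $C$. For large nondegenerate $n$, Proposition \ref{large} gives a pole $P$ of $\phi_n$ with $|P|>q^{e+C}>q^Cn$. As above, $P$ divides the numerator of $BC_n$.

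(2) We may assume $B\geq2$. Fix $a_0$ and write $n=p^am$ with $p\nmid m$. Suppose that $a\leq a_0$ and that $m$ is large and nondegenerate. By (1), some prime $P$ with $|P|>Bp^{a_0}m\geq Bn$ divides the numerator of $BC_m$. By (\ref{integral}),
$$\ord_PBC_n=p^a\ord_Pb_m>0.$$
By Theorem \ref{main1}(3), the remaining $n$ have upper density at most $p^{-a_0-1}$ among the multiples of $q-1$. Let $a_0\to\infty$.
\end{proof}

\section{Class modules of cyclotomic function fields}
In this section $C$ denotes the Carlitz module. For a prime $P$, let $F_P$ be the extension of $\F_q(t)$ generated by the $P$-torsion of $C$. Let $\chi_P:{\rm Gal}(F_P/\F_q(t))\to(A/P)^\times$ give the Galois action on that torsion. Let $\sO_P$ be the integral closure of $A$ in $F_P$, and put $F_{P,\infty}=F_P\otimes_{\F_q(t)}K_\infty$.

\begin{defn}
Taelman's class module of $F_P$ is the finite $A$-module
$$H_P=\frac{C(F_{P,\infty})}{\exp_C(F_{P,\infty})+C(\sO_P)}.$$
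For $i\in\Z$, let $V_P(i)$ be the $\chi_P^i$-eigenspace of $H_P/PH_P$.
\end{defn}

The Herbrand--Ribet theorem for function fields (\cite{T}, \cite[Theorem C]{AT}) says the following. If $n$ is a multiple of $q-1$ with $0<n<|P|-1$, then $V_P(1-n)\neq0$ if and only if $P$ divides the numerator of $BC_n$. Together with Theorems \ref{main1} and \ref{main2}, it gives the next statement.

\begin{cor}
(1) For every nondegenerate $n$ there is a prime $P$ with $|P|>n+1$ and $V_P(1-n)\neq0$. These primes can be chosen so that $|P|/n\to\infty$.

(2) If $q=p$ and $p\nmid n$, such a prime exists only when $n$ is nondegenerate.

(3) For every $q$, such a prime exists for a set of $n$ of density one among the positive multiples of $q-1$.
\end{cor}

\end{document}
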